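# A short proof of the optimality theorem for certified multiple testing with e-values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bose and Bartroff determined the largest probability with which a conditionally certified randomized rule can reject each hypothesis. They showed that one rule attains all these bounds at once and that its conditional law is unique. We derive all three statements from one counting inequality for a triangular matrix. Taking expectations gives the bound. Integrating and cancelling the matrix shows that the optimal rule is certified. The equality case gives uniqueness. Ties, zero e-values and probabilities capped at one need no separate treatment.

## 1. The theorem

Write $[r]=\{1,\dots,r\}$ and $[0]=\emptyset$. Inequalities between vectors are coordinatewise. For $A\subseteq[K]$, let $\mathbf 1_A\in\mathbb R^K$ be its indicator vector, and put

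$$
z(A)=\frac{\mathbf 1_A}{|A|\vee 1}.
$$

Fix a level $\alpha\in(0,1)$ and observed e-values $x\in[0,\infty)^K$, and set

$$
y=\frac{\alpha}{K}\,x,\qquad G_i=\sum_{j=1}^K\min(y_i,y_j).
$$

A random rejection set $D\subseteq[K]$ is **certified** at $x$ if

$$
\mathbb E\,z(D)\le y .
$$

The expectation is over the external randomization only. This is the conditional certification condition of [2], whose certificate is $(K/\alpha)z(D)$.

For $u>0$ let $D_u=\{i:u\le G_i\}$. Let $D^\star=D_U$, where $U$ is uniform on $(0,1)$.

**Theorem** (Bose and Bartroff [2]). *For every $x\in[0,\infty)^K$:*

**(a)** *Every certified $D$ satisfies $\mathbb P(i\in D)\le 1\wedge G_i$ for all $i$.*

**(b)** *$D^\star$ is certified, attains all these bounds, and is always a prefix of the e-values in decreasing order.*

**(c)** *Every certified $D$ that attains all these bounds has the same law as $D^\star$.*

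### Previous work

Wang and Ramdas [7] introduced the e-BH procedure, which controls the false discovery rate (FDR) under arbitrary dependence. Its rejection set $A$ satisfies $z(A)\le y$, a form of the self-consistency condition of Blanchard and Roquain [3]. Xu and Ramdas [8] improved e-BH by randomization, in particular with the rule U-eBH.

Bai and Ramdas [1] imposed self-consistency on average over the randomization. They obtained a closed-form rule, RU-eBH, that contains U-eBH and maximizes the expected number of rejections under these constraints.

The theorem above is the main result of Bose and Bartroff [2, Theorem 4.1, Corollary 4.1 and Theorem 4.2]. Theirs is the only proof of the full statement that I know, and it uses a separate argument for each part.

### What is new

The contribution of this note is the proof in Section 2. It obtains (a), (b) and (c) from the single linear inequality (2), and it uses no outside result. It dispenses with the two longest parts of the argument in [2]: the computation of the law and expected certificates of $D^\star$, and the two lemmas on equality.

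Section 3 deduces the statistical consequences stated in [2]. Section 4 compares the proofs and credits related ideas.

## 2. The proof

The statement does not depend on the labels, so assume $y_1\ge\dots\ge y_K$, breaking ties arbitrarily. Then $G_1\ge\dots\ge G_K\ge0$. A *prefix* is a set $[r]$ with $0\le r\le K$.

Define a linear map $L$ on $\mathbb R^K$ by

$$
(Lv)_i=i\,v_i+v_{i+1}+\dots+v_K .
$$

Its matrix is nonnegative and triangular with diagonal $1,\dots,K$. So $L$ preserves inequalities and is invertible. Since $y$ is sorted, $Ly=G$.

For any $A\subseteq[K]$, counting gives

$$
(Lz(A))_i=\frac1{|A|\vee1}\cdot
\begin{cases}
|A\cup[i]|, & i\in A,\\[2pt]
|A\setminus[i]|, & i\notin A.
\end{cases}
\tag{1}
$$

Hence

$$
\boxed{\ \mathbf 1_A\le Lz(A),\quad\text{with equality if $A$ is a prefix.}\ }
\tag{2}
$$

**(a)** If $D$ is certified, taking expectations in (2) gives

$$
\mathbb E\,\mathbf 1_D\le L\,\mathbb E z(D)\le Ly=G.
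\tag{3}
$$

So $\mathbb P(i\in D)\le1\wedge G_i$.

**(b)** By definition, $\mathbb P(i\in D^\star)=1\wedge G_i$. Each $D_u$ is a prefix, empty for $u>G_1$, so (2) gives

$$
L\int_0^\infty z(D_u)\,du=\int_0^\infty\mathbf 1_{D_u}\,du=G=Ly .
$$

Cancelling $L$, we get

$$
\mathbb E z(D^\star)=\int_0^1z(D_u)\,du\le\int_0^\infty z(D_u)\,du=y .
\tag{4}
$$

**(c)** Let $D$ be certified and attain all the bounds. Suppose $\mathbb P(D=A)>0$ and $i\notin A$. Then $\mathbb P(i\in D)<1$, so $\mathbb P(i\in D)=G_i$, and (3) is an equality in coordinate $i$. Since $A$ has positive probability, (2) is also an equality in coordinate $i$ at $A$. By (1), this means $A\setminus[i]=\emptyset$. Thus $A$ contains nothing beyond any index it omits, so $A$ is a prefix.

Therefore $D=[\,|D|\,]$ almost surely, and

$$
\mathbb P(|D|\ge i)=\mathbb P(i\in D)=1\wedge G_i\qquad(i\in[K]).
$$

This determines the law of $D$. By (b), the same description applies to $D^\star$. ∎

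**Example.** For $K=3$ and $y=(0.9,0.3,0.1)$,

$$
L=\begin{pmatrix}1&1&1\\0&2&1\\0&0&3\end{pmatrix},
\qquad G=(1.3,\,0.7,\,0.3).
$$

The last equality in (4) reads

$$
0.3\,(\tfrac13,\tfrac13,\tfrac13)+0.4\,(\tfrac12,\tfrac12,0)+0.6\,(1,0,0)=y .
$$

Stopping the integral at $u=1$ only lowers the last weight from $0.6$ to $0.3$.

## 3. The statistical consequences

For completeness, we deduce the other properties of $D^\star$ stated in [2], together with the oracle bound proved there.

Let $X$ be a random vector in $[0,\infty)^K$ with arbitrarily dependent coordinates. Let $\mathcal N$ be the set of true nulls, so that $\mathbb EX_i\le1$ for $i\in\mathcal N$. A *certified rule* is a measurable map $D(x,V)$ that is certified at every $x$, where the seed $V$ is independent of $X$. Since $G$ is continuous in $x$, the map $D^\star(x,U)$ is measurable, and by (b) it is a certified rule.

**FDR control.** The false discovery proportion of $A$ is $\sum_{i\in\mathcal N}z_i(A)$. Conditioning on $X$, every certified rule has

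$$
\mathrm{FDR}\le\frac\alpha K\sum_{i\in\mathcal N}\mathbb EX_i\le\frac{\alpha|\mathcal N|}K .
$$

**Weighted optimality.** For weights $w_i\ge0$ and any $D$ certified at $x$, parts (a) and (b) give, term by term,

$$
\sum_iw_i\,\mathbb P(i\in D)\le\sum_iw_i\,\mathbb P(i\in D^\star).
$$

If every $w_i>0$ and equality holds, then every term is an equality, and (c) shows that $D$ has the law of $D^\star$.

The weights may depend measurably on $x$, and the inequality may then be integrated over $X$. Taking $w_i=\mathbf 1\{i\notin\mathcal N\}$ shows that $D^\star$ maximizes the expected number of true discoveries among certified rules, under every truth configuration.

**Containment of e-BH and U-eBH.** In sorted order, U-eBH with seed $u\in(0,1]$ rejects $[r(u)]$, where

$$
r(u)=\max\bigl(\{r\in[K]:u\le ry_r\}\cup\{0\}\bigr).
$$

The e-BH procedure rejects $[r(1)]$, and $r(1)\le r(u)$. If $r=r(u)\ge1$, then $u\le ry_r\le G_r$, so the prefix $D_u$ contains $r$. Hence

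$$
[r(1)]\subseteq[r(u)]\subseteq D_u .
$$

**Calibrated p-values.** Let $f:[0,1]\to[0,\infty)$ be nonincreasing with $\int_0^1f\le1$. A null p-value $P_i$ is stochastically at least uniform, so $\mathbb Ef(P_i)\le1$. Everything above therefore applies to $X_i=f(P_i)$.

For the Benjamini–Yekutieli version in [2], put $h=\alpha/(K\sum_{r=1}^K1/r)$. Take $f=K/(\alpha r)$ on $((r-1)h,rh]$ for $r\in[K]$, with $f(0)=K/\alpha$ and $f=0$ beyond $Kh$. This function is nonincreasing and has integral $1$.

**The oracle bound.** Suppose that $\mathbb Ez_j(D)\le y_j$ is assumed only for $j\in\mathcal N$, and fix $i\in\mathcal N$. For each $j\notin\mathcal N$, replace $y_j$ by $1\vee y_i$. Since $z_j\le1$, the set $D$ is certified for the modified vector. Part (a) then gives

$$
\mathbb P(i\in D)\le1\wedge\Bigl[(K-|\mathcal N|)\,y_i+\sum_{j\in\mathcal N}\min(y_i,y_j)\Bigr],
$$

which is [2, Proposition 3.3].

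## 4. Comparison and credit

Bose and Bartroff prove the upper bound from the nonlinear identity

$$
\mathbf 1\{i\in A\}=\sum_j\min\{z_i(A),z_j(A)\}.
$$

Our $L$ is the linear map that agrees with $v\mapsto\bigl(\sum_j\min(v_i,v_j)\bigr)_i$ on nonincreasing vectors. So our proof of (a) is a linearization of theirs, and both are short. The saving comes in (b) and (c), which the linear form also proves.

| Part | Proof in [2] | Proof here |
|---|---|---|
| (a) Bound | Bound each expected pairwise minimum. | Take expectations in (2). |
| (b) Certification | Compute the gaps $G_r-G_{r+1}$. Clip the thresholds at one. Find the law of the rejection count by cases. Compare clipped and unclipped gaps. Telescope. | Integrate (2) and cancel $L$. |
| (c) Optimal sets are prefixes | Prove an equality lemma for pairwise minima. Then prove a prefix lemma, treating $G_j>1$, $G_j\le1$, ties and zeros in turn. | Read off equality in (2) at an omitted index. |

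Both proofs end by noting that the law of a random prefix is determined by its inclusion probabilities.

Most of the case analysis in [2] comes from the cap in $1\wedge G_i$. Two observations remove it.

- In (b), the seed runs over the whole half-line. There is then no cap, and every budget $y_i$ is spent exactly. Restricting the seed to $(0,1)$ can only spend less. We need only that $L$ is invertible, and never compute its inverse.
- In (c), we examine an index that is omitted, whereas [2] examines one that is rejected. An index omitted with positive probability cannot be at the cap.

This comparison is with [2]. My account of [1] rests on its abstract and introduction, which state optimality for the expected number of rejections; I have not examined its proof. By the weighted optimality statement above, any certified rule with that property has the same conditional law as $D^\star$.

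Several ingredients have classical antecedents. Sorting the coordinates and using a linear bound that is tight on initial segments is the pattern of Edmonds' greedy algorithm and the Lovász extension [4, 6]. The last equality in (4) writes a nonincreasing nonnegative vector as a nonnegative combination of uniform distributions on initial segments. This is the discrete form of Khintchine's theorem, for which see Jones [5], who builds on work of Steutel. Part (c) is an instance of complementary slackness. None of these results is assumed in Section 2.
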